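\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\MG}{\mathcal{MG}}
\newcommand{\ee}{\widehat{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\title[The equivariant Euler characteristic of the moduli space of graphs]{A short computation of the $\SG_n$-equivariant\\ Euler characteristic of the moduli space of graphs}
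\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Borinsky--Vermaseren formula for the $\SG_n$-equivariant Euler characteristic of the moduli space of graphs $\MG_{g,n}$. One computation, which needs neither graph complexes nor Outer space, covers trivial and twisted coefficients. We also reprove their stability theorem with an explicit map: for $n\geq g\geq 2$, the sum of the forgetful maps identifies the invariant cohomologies of $\MG_{g,n}$ and $\MG_{g,n+1}$.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{graph} we mean a finite CW complex of dimension at most one in which no $0$-cell has valence $0$ or $2$. The univalent $0$-cells are its \emph{legs}, the other $0$-cells are its \emph{vertices}, and the $1$-cells that do not end in a leg are its \emph{edges}. The \emph{rank} of a connected graph is its first Betti number.

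Let $g\geq1$ and $2g-2+n>0$. A point of the moduli space $\MG_{g,n}$ is an isomorphism class of connected graphs of rank $g$, with legs labeled $1,\ldots,n$ and with edge lengths $\ell(e)\geq0$ of sum one. No cycle may have length zero, and edges of length zero are collapsed. If we also record an orientation of $H_1(G;\mathbb R)$, we obtain a space $\MG_{g,n}^{\rm or}$ with an involution that reverses the orientation. We write $H^\bullet(\MG_{g,n};\Q^\pm)$ for the $(\pm1)$-eigenspace of this involution on $H^\bullet(\MG^{\rm or}_{g,n};\Q)$. So $\Q^+$ stands for trivial coefficients and $\Q^-=\widetilde\Q$ for coefficients twisted by $\det H_1(G)$.

The symmetric group $\SG_n$ relabels the legs. The Frobenius characteristic of an $\SG_n$-representation $W$ is $\ch W=\frac1{n!}\sum_\pi\Tr(\pi|W)\,p^\pi$, where $p^\pi$ has one power sum $p_k$ as a factor for each $k$-cycle of $\pi$. The even and odd \emph{$\SG_n$-equivariant Euler characteristics} are
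\[
e^\pm_{g,n}=\sum_k(-1)^k\ch H^k(\MG_{g,n};\Q^\pm).
\]
For $n\geq2$ we let $e^\pm_{0,n}=s_{(n)}$, the characteristic of the trivial representation. For all remaining pairs $(g,n)$ we let $e^\pm_{g,n}=0$.

Borinsky and Vermaseren found an effective formula for all $e^\pm_{g,n}$ \cite[Theorems~2.17 and~2.18]{BVer}. It is Theorem~\ref{thm:formula} below. Their proof starts from the theorem that forested graph complexes compute the homology of $\MG_{g,n}$ \cite{CV,Kon,CoVo}, and determines the action of $\SG_n$ on the orientable generators. It then imports from Borinsky and Vogtmann \cite{BV} the enumeration of trees, forests and matchings, along with a separate analysis of the signs in the odd case. Formulas of this type also come from the Feynman transform of modular operads \cite{GK}.

The proof in Section~\ref{sec:euler} uses none of these results. Truncating the edge lengths cuts the problem down to finitely many cubes, which gives $e^\pm_{g,n}$ as an average over graph automorphisms. The main simplification is the way we weight this average. We cut a graph into contractible pieces and give an orbit of length $k$ the weight $\pm\hbar^k$ if it consists of loose ends, and the inverse weight if it consists of pieces or of cut points. These local weights multiply to exactly the required power of $\hbar$ and the required determinant. After that no orientation is ever tracked. The even and odd cases become the same computation, and one form of P\'olya's exponential formula, proved below, serves for trees, forests and graphs alike.

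Several ingredients have a history. Cutting a forested graph into a forest and a matching is the strategy of \cite{BV}, which is also the source of the formula in Lemma~\ref{lem:trees}. The fixed point count in our proof of that lemma goes back to Otter \cite{Ott}. Our cubes are those of the spine of Outer space \cite{CV,HV}. The determinant identity behind Corollary~\ref{cor:connected} is a variant of the usual comparison of graph orientations, see \cite{CoVo} and \cite[\S4]{Bor}.

The second main theorem of \cite{BVer} says that $H^\bullet(\MG_{g,n};\Q^\pm)^{\SG_n}$ is independent of $n$ for $n\geq g\geq2$. In Section~\ref{sec:stable} we prove it, as Theorem~\ref{thm:stable}, by exhibiting an isomorphism.

\section{The \texorpdfstring{$\SG_n$}{Sn}-equivariant Euler characteristic of \texorpdfstring{$\MG_{g,n}$}{MGgn}}
\label{sec:euler}

\subsection{Counting with automorphisms}

Fix one of the signs $\pm$. If $\alpha$ permutes a finite set $A$ and $x=(x_1,x_2,\ldots)$ is a sequence, we write
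\[
x^A=\prod_{\text{orbits $O$ of $\alpha$ in $A$}}x_{|O|}.
\]
The sequences we need are two sequences of variables $p$ and $q$, the sequences
\[
\varepsilon_k=-1,\qquad z_k=\pm\hbar^k,
\]
and $1/z$. Note that $\varepsilon^A=(-1)^{|A|}\sign(\alpha|A)$. Let $\psi_k$ be the substitution $\hbar\mapsto\hbar^k$, $p_j\mapsto p_{jk}$, $q_j\mapsto q_{jk}$. Each of our sequences satisfies $\psi_kx_j=x_{jk}$. With $\mu$ the M\"obius function, the operations
\[
\Exp f=\exp\sum_{k\geq1}\frac{\psi_kf}{k},\qquad
\Log f=\sum_{k\geq1}\frac{\mu(k)}{k}\log\psi_kf
\]
are mutually inverse, by M\"obius inversion.

Consider a class of objects $X$ with finite automorphism groups and a weight $w(X,\alpha)$, $\alpha\in\Aut X$. Its \emph{series} is the sum over isomorphism classes
\[
Z=\sum_{[X]}Z_X,\qquad Z_X=\frac1{|\Aut X|}\sum_{\alpha\in\Aut X}w(X,\alpha).
\]
Each of our weights is a product of factors $x^{A(X)}$, where $x$ is one of the sequences above and $A(X)$ is a finite set naturally attached to $X$, with $A(X\sqcup Y)=A(X)\sqcup A(Y)$. We call such weights \emph{local}.

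\begin{lemma}[P\'olya \cite{Pol}]\label{lem:polya}
If a class of connected objects has series $Z$ for a local weight, then the class of their finite disjoint unions has series $\Exp Z$.
\end{lemma}

\begin{proof}
Take $N$ copies of one connected object $X$. An automorphism $\alpha\in\Aut X\wr\SG_N$ permutes the copies by some $\pi\in\SG_N$. For a $k$-cycle $c$ of $\pi$, let $\alpha_c\in\Aut X$ be the restriction of $\alpha^k$ to one copy in $c$. The orbits of $\alpha$ belonging to $c$ correspond to those of $\alpha_c$ and are $k$ times as long. So $\alpha$ has weight $\prod_c\psi_{|c|}w(X,\alpha_c)$. For fixed $\pi$ the $\alpha_c$ are independent and uniformly distributed. Averaging over $\alpha$ and summing over $N$ therefore gives
\[
\sum_{N\geq0}\frac1{N!}\sum_{\pi\in\SG_N}\prod_c\psi_{|c|}Z_X=\Exp Z_X.
\]
Now multiply over all $[X]$.
\end{proof}

Suppose that each $\Aut X$ acts faithfully on a set $S(X)$. Up to isomorphism there are $m!/|\Aut X|$ ways to label $S(X)$ by $1,\ldots,m$, where $m=|S(X)|$. Hence
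\begin{equation}\label{eq:labeled}
Z=\sum_{m\geq0}\frac1{m!}\sum_{\sigma\in\SG_m}\ \sum_{X\text{ labeled, }\sigma X=X}w(X,\sigma).
\end{equation}

\subsection{Forested graphs}

A \emph{forested graph} is a possibly disconnected graph $G$ with unlabeled legs, together with a set $\Phi$ of edges that contains no cycle. Its automorphisms preserve $\Phi$, and they may permute legs and reverse edges.

Cut every $1$-cell outside $\Phi$ at its midpoint. Then $G$ falls into \emph{pieces}. A piece is either a leg with one loose end, or a \emph{tree} with loose ends, all of whose vertices have valence at least three. The edges of these trees make up $\Phi$. We write
\[
L,\quad P,\quad S,\quad M
\]
for the sets of legs, pieces, loose ends and cut points. We view $M$ as a perfect matching of $S$. Conversely, any finite family of pieces with a perfect matching of its ends glues to a forested graph. An automorphism of a family of pieces is determined by its action on $S$.

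Put $n=|L|$ and $t=|S|/2-|P|$, so that $t=-\chi(G)$. A family with $c$ trees has $|P|=c+n$ and $|S|\geq3c+n$, and so
\begin{equation}\label{eq:bound}
|S|\;\leq\;3|S|-6c-2n\;=\;6t+4n.
\end{equation}
Thus only finitely many forested graphs have a given value of $t+n$, and this value is positive unless $G$ is empty. Sums over graphs will be formal series graded by $t+n$, that is, by $\deg\hbar=1$ and $\deg p_k=k$. Sums over trees or families of pieces will be power series in $q$.

Let $\delta^+(\alpha)=1$ and $\delta^-(\alpha)=\det(\alpha|H_1(G))$.

\begin{proposition}\label{prop:cubes}
The connected forested graphs of rank $g$ with $n$ legs, weighted by $\delta^\pm(\alpha)\,\varepsilon^\Phi p^L$, have series $e^\pm_{g,n}$.
\end{proposition}

\begin{proof}
There are no such graphs if $(g,n)$ is $(0,0)$, $(0,1)$ or $(1,0)$, so we exclude these pairs. Let $K$ be the space of connected leg-labeled graphs of rank $g$ with $n$ legs and edge lengths in $[0,1]$, such that the edges shorter than $1$ contain no cycle. Define $K^{\rm or}$ and $H^\bullet(K;\Q^\pm)$ as for $\MG_{g,n}$. For $g=0$ the space $K$ contracts to a point by scaling, so its equivariant Euler characteristic is $s_{(n)}$.

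For $g\geq1$ consider $r(\ell)=\min_C\max_{e\in C}\ell(e)$, where $C$ runs over the cycles of $G$. This function is positive, continuous, homogeneous of degree one, and unchanged by collapsing edges of length zero. We may therefore normalize the points of $\MG_{g,n}$ by $r=1$ instead of $\sum_e\ell(e)=1$. Shrinking every edge longer than $1$ linearly to length $1$ keeps $r=1$ and is a deformation retraction onto $K$. It is $\SG_n$-equivariant and lifts to $\MG^{\rm or}_{g,n}$. So for every $g$ we can compute $e^\pm_{g,n}$ on $K$.

Filter $K^{\rm or}$ by the compact subspaces where at most $k$ edges have length in $(0,1)$. The $k$-th stratum is the disjoint union, over all $[G,\Phi]$ with $|\Phi|=k$, of the spaces
\[
\bigl((0,1)^\Phi\times\{\text{labelings of }L\}\times\{\text{orientations of }H_1(G;\mathbb R)\}\bigr)\big/\Aut(G,\Phi).
\]
The $(\pm)$-part of the compactly supported rational cohomology of this space lies in degree $k$ and equals
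\begin{equation}\label{eq:chains}
\bigl(\Q\{\text{labelings of }L\}\otimes\theta\bigr)^{\Aut(G,\Phi)},\qquad
\theta(\alpha)=\sign(\alpha|\Phi)\,\delta^\pm(\alpha).
\end{equation}
The trace of $\pi\in\SG_n$ on \eqref{eq:chains} is the average over $\alpha$ of $\theta(\alpha)$ times the number of labelings that carry $\alpha|L$ to $\pi$. Each of the $n!$ labelings carries $\alpha|L$ to exactly one $\pi$, and then $p^\pi=p^L$. So the Frobenius characteristic of \eqref{eq:chains} is the average of $\theta(\alpha)p^L$. Compactly supported Euler characteristics add over strata, and $(-1)^k\sign(\alpha|\Phi)=\varepsilon^\Phi$.
\end{proof}

\begin{remark}
The spaces \eqref{eq:chains} add up to the chain groups of the complexes $\mathcal F^\pm_{g,n}$ in \cite{BVer}. Hence $e^\pm_{g,n}$ is also the polynomial denoted there by $e_{\SG_n}(\mathcal F^\pm_{g,n})$, including for $g=0$.
\end{remark}

The determinant is not visibly a local weight. The sequence $z$ turns it into one.

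\begin{corollary}\label{cor:connected}
The series of all forested graphs, weighted by
\begin{equation}\label{eq:weight}
w=\frac{\varepsilon^\Phi\,p^L}{z^P}\cdot\frac{z^S}{z^M},
\end{equation}
is $\Exp\bigl(\sum_{g,n}e^\pm_{g,n}(\pm\hbar)^{g-1}\bigr)$.
\end{corollary}

\begin{proof}
Let $G$ be connected of rank $g$. Cover it by its pieces and by small intervals around its cut points. The Mayer--Vietoris sequence
\[
0\to H_1(G;\Q)\to\Q^S\to\Q^P\oplus\Q^M\to\Q\to0
\]
is equivariant. For the sign $+$ we have $z^A=\hbar^{|A|}$, and for the sign $-$ we have $z^A=\det(-\hbar\alpha|\Q^A)$. Taking dimensions or determinants, respectively, gives
\[
\frac{z^S}{z^Pz^M}=(\pm\hbar)^{g-1}\delta^\pm(\alpha).
\]
Apply Proposition~\ref{prop:cubes} and Lemma~\ref{lem:polya}.
\end{proof}

\subsection{Trees}

\begin{lemma}\label{lem:trees}
The series of trees, weighted by $\varepsilon^\Phi q^S$, is
\begin{equation}\label{eq:V}
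\mathbf V(q)=q_1+\frac{q_1^2}2-\frac{q_2}2-(1+q_1)\sum_{k\geq1}\frac{\mu(k)}k\log(1+q_k).
\end{equation}
\end{lemma}

\begin{proof}
Call the series $V$. By \eqref{eq:labeled} we have $V=\sum_{m\geq3}\frac1{m!}\sum_{\sigma\in\SG_m}\tau(\sigma)q^\sigma$, where $\tau(\sigma)$ is the sum of $\varepsilon^\Phi$ over the $\sigma$-invariant trees with $m$ labeled ends. Let $\sigma'\in\SG_{m+1}$ extend $\sigma$ by a fixed point. Then
\[
B=\frac{\partial V}{\partial q_1}=\sum_{m\geq2}\frac1{m!}\sum_{\sigma\in\SG_m}\tau(\sigma')q^\sigma
\]
is the series of \emph{rooted} trees, in which one end is distinguished and left out of $S$. We compute $B$ in two ways.

First remove the root together with its vertex. This leaves at least two branches. A branch is either an end, or a rooted tree whose root counts as an edge, so the series of branches is $R=q_1-B$. By Lemma~\ref{lem:polya} we have $B=\Exp R-1-R$. Thus $\Exp R=1+q_1$, which means
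\[
B=q_1-\Log(1+q_1).
\]

Next remove only the root. For $m=2$ we have $\tau(\sigma')=1$. For $m\geq3$, every $\sigma'$-invariant tree arises uniquely from a $\sigma$-invariant tree $T$ by attaching the root at a fixed vertex, or at the midpoint of an edge or end that $\sigma$ preserves. Attaching at a vertex or at a reversed edge keeps the number of edge orbits. Attaching at an end or at a pointwise fixed edge raises it by one. If $\sigma$ reverses an edge of $T$, it preserves no other edge and no vertex. Otherwise its fixed vertices and edges form a nonempty tree, which has one more vertex than it has edges. In both cases the vertices and edges contribute a total factor $1$. Therefore $\tau(\sigma')=(1-f)\tau(\sigma)$, where $f$ is the number of fixed points of $\sigma$, and so
\[
B=\frac{q_1^2+q_2}2+V-q_1B.
\]
Solving for $V$ and inserting the first expression for $B$ gives \eqref{eq:V}.
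\end{proof}

\subsection{Generating functions}

We use the notation of \cite{BVer}. Let $(u\cdot q)_{[k]}$ be the sequence with $j$-th term $u^{jk}q_{jk}$, and put
\[
\mathbf F^\pm(u,q,p)=\exp\Bigl(\sum_{k\geq1}(\pm1)^{k+1}u^{-2k}\,\frac{\mathbf V((u\cdot q)_{[k]})+u^kq_kp_k}{k}\Bigr).
\]
For a partition $\nu$ with $m_k$ parts of size $k$, put $\eta^\pm_\nu=\prod_k\eta^\pm_{k,m_k}$, where $(-1)!!=1$ and
\[
\eta^\pm_{k,m}=
\begin{cases}
0&\text{for $k$ odd, $m$ odd},\\
k^{m/2}(m-1)!!&\text{for $k$ odd, $m$ even},\\
\sum_{r=0}^{\lfloor m/2\rfloor}(\pm1)^{mk/2+r}\binom m{2r}k^r(2r-1)!!&\text{for $k$ even}.
\end{cases}
\]
With square brackets denoting coefficient extraction, define
\[
\ee^\pm_{t,n}=\sum_\nu\eta^\pm_\nu\sum_{\lambda\vdash n}p^\lambda\,[u^{2t}q^\nu p^\lambda]\,\mathbf F^\pm,
\qquad
\mathbf E^\pm=\sum_{t\in\Z}\sum_{n\geq0}\ee^\pm_{t,n}(\pm\hbar)^t.
\]

\begin{theorem}\label{thm:formula}
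Only partitions with $|\nu|\leq6t+4n$ contribute to $\ee^\pm_{t,n}$, and
\begin{equation}\label{eq:main}
\sum_{g,n}e^\pm_{g,n}(\pm\hbar)^{g-1}=\sum_{k\geq1}\frac{\mu(k)}k\log\psi_k\mathbf E^\pm.
\end{equation}
In particular, all $e^\pm_{g,n}$ with $g-1+n\leq d$ are found as follows.
\begin{enumerate}
\item Expand $\mathbf V$ through degree $6d$, where $\deg q_k=k$.
\item Expand $\mathbf F^\pm$ through degree $d$ in $u^2$ and $p$, where $\deg u^2=1$ and $\deg p_k=k$.
\item Form the polynomials $\ee^\pm_{t,n}$ with $t+n\leq d$ and $t\geq-\frac23n$.
\item Expand \eqref{eq:main} through degree $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $u^2=\pm\hbar$, so that $z_k=(\pm1)^{k+1}u^{2k}$. By Corollary~\ref{cor:connected}, equation \eqref{eq:main} says that $\mathbf E^\pm$ is the series of all forested graphs with weight \eqref{eq:weight}. We compute this series by \eqref{eq:labeled}. A forested graph with labeled set $S$ is $\sigma$-invariant exactly when both its family of pieces and its matching are. So for each $\sigma$ the inner sum in \eqref{eq:labeled} factors as
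\begin{equation}\label{eq:factor}
\Bigl(\sum_{\text{invariant families}}\frac{\varepsilon^\Phi p^L}{z^P}\Bigr)
\Bigl(\sum_{\text{invariant matchings}}\frac{z^S}{z^M}\Bigr).
\end{equation}

Let $\sigma$ have cycle type $\nu$. An invariant matching treats the cycles of $\sigma$ in one of two ways. It may join two different $k$-cycles, which can be done in $k$ ways, each of weight $z_k^2/z_k=z_k$. For even $k$ it may instead join the opposite points of one $k$-cycle, with weight $z_k/z_{k/2}=(\pm1)^{k/2}u^k$. Among $m$ cycles of length $k$ we can choose $r$ disjoint pairs in $\binom m{2r}(2r-1)!!$ ways. Summing over $r$, with $2r=m$ forced for odd $k$, gives $\eta^\pm_{k,m}u^{km}$. So the second factor in \eqref{eq:factor} is $\eta^\pm_\nu u^{|\nu|}$.

By \eqref{eq:labeled} again, the series we want is thus obtained from the series of families of pieces, weighted by $\varepsilon^\Phi p^Lq^S/z^P$, by replacing each $q^\nu$ with $\eta^\pm_\nu u^{|\nu|}$. By Lemmas~\ref{lem:polya} and~\ref{lem:trees}, the series of families is
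\[
\Exp\Bigl(\frac{\mathbf V(q)+q_1p_1}{z_1}\Bigr).
\]
Replacing $q^\nu$ with $u^{|\nu|}q^\nu$ turns it into $\mathbf F^\pm$, and replacing $q^\nu$ with $\eta^\pm_\nu$ then gives $\mathbf E^\pm$. This proves \eqref{eq:main}.

A monomial $u^{2t}q^\nu p^\lambda$ of $\mathbf F^\pm$ comes from families with $|S|=|\nu|$, $|L|=|\lambda|$ and $2t=|S|-2|P|$. Hence \eqref{eq:bound} gives $|\nu|\leq6t+4|\lambda|$. The truncations in steps (1)--(4) follow, since $6t+4n\leq6(t+n)$ and $\psi_k$ multiplies degrees by $k$.
\end{proof}

\section{The large-\texorpdfstring{$n$}{n} stability of the \texorpdfstring{$\SG_n$}{Sn}-invariant cohomology}
\label{sec:stable}

Let $g\geq2$, and let $G$ be a rose with $g$ loops and $n$ legs attached at its vertex. Let $\Gamma_{g,n}$ be the group of self-homotopy equivalences of $G$ that fix the legs, up to homotopies that fix the legs. As in \cite{BVer}, we rely on two standard facts.

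First, $\MG_{g,n}$ is the quotient of a contractible space by a proper action of $\Gamma_{g,n}$ \cite{CV,Hat}. This gives an $\SG_n$-equivariant identification $H^\bullet(\MG_{g,n};\Q^\pm)=H^\bullet(\Gamma_{g,n};\Q^\pm)$, where $\Q^-$ is the determinant of the action on $H_1(G)$. Second, there is an exact sequence \cite[Proposition~1.2]{CHKV}
\begin{equation}\label{eq:extension}
1\to F_g^{\,n}\to\Gamma_{g,n}\to\Out(F_g)\to1,
\end{equation}
with one free factor for each leg. The group $\SG_n$ acts on this sequence by permuting the factors of the kernel, and it acts trivially on the quotient. Let $f_i\colon\Gamma_{g,n+1}\to\Gamma_{g,n}$ forget the $i$-th leg. It omits the $i$-th factor of the kernel and is the identity on the quotient.

\begin{theorem}\label{thm:stable}
For $n\geq g\geq2$ and all $k$, the map $U=f_1^*+\cdots+f_{n+1}^*$ is an isomorphism
\[
H^k(\MG_{g,n};\Q^\pm)^{\SG_n}\longrightarrow H^k(\MG_{g,n+1};\Q^\pm)^{\SG_{n+1}}.
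\]
\end{theorem}

The use of the spectral sequence of \eqref{eq:extension} is taken from \cite{CHKV,BVer}. In \cite{BVer} its second page is computed by Schur--Weyl duality, and no map relating $n$ to $n+1$ is given. The map $U$ is modeled on the classical transfer for symmetric products \cite{Dol}. It provides the morphism that the comparison theorem needs, and its effect on the second page can be read off directly.

\begin{proof}
Taking $\SG_n$-invariants is exact over $\Q$. So the Lyndon--Hochschild--Serre spectral sequence of \eqref{eq:extension} yields a spectral sequence
\[
E_2^{a,b}=H^a\bigl(\Out(F_g);\Q^\pm\otimes H^b(F_g^{\,n};\Q)^{\SG_n}\bigr)\ \Longrightarrow\ H^{a+b}(\Gamma_{g,n};\Q^\pm)^{\SG_n}.
\]
Each $f_i$ is a map of extensions, and $\SG_{n+1}$ permutes the classes $f_i^*y$ whenever $y$ is $\SG_n$-invariant. Hence $U$ is a morphism between the spectral sequences for $n$ and $n+1$. By the comparison theorem it suffices to show that $U\colon H^b(F_g^{\,n};\Q)^{\SG_n}\to H^b(F_g^{\,n+1};\Q)^{\SG_{n+1}}$ is bijective for each $b$.

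Let $\mathrm H=H^1(F_g;\Q)$, and write $x^{(i)}$ for the pullback of $x\in\mathrm H$ from the $i$-th factor. By the K\"unneth formula, $H^b(F_g^{\,n};\Q)$ is a sum of copies of $\mathrm H^{\otimes b}$, one for each $b$-element subset of $\{1,\ldots,n\}$. An invariant class is determined by one of its components, and this component can be any alternating tensor, because classes of degree one anticommute. So for $b\leq n$ the map
\[
\iota_n\colon\bigwedge\nolimits^b\mathrm H\to H^b(F_g^{\,n};\Q)^{\SG_n},\qquad
x_1\wedge\cdots\wedge x_b\mapsto\sum_{i_1,\ldots,i_b\text{ distinct}}x_1^{(i_1)}\cdots x_b^{(i_b)},
\]
is an isomorphism, while for $b>n$ the target is zero. A term of $\iota_{n+1}$ occurs in $f_i^*\iota_n$ exactly when $i$ is not among its $b$ indices. Therefore
\[
U\iota_n=(n+1-b)\,\iota_{n+1}.
\]
If $b\leq g$, then $b\leq n$, the factor is nonzero, and $U$ is bijective. If $b>g=\dim\mathrm H$, then its source and target both vanish.
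\end{proof}

\end{document}
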